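\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\RR}{\mathbf{R}}
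\newcommand{\D}{\mathbf{D^b}}
\newcommand{\Mo}{\mathsf{M}}
\newcommand{\Wo}{\mathsf{W}}
\newcommand{\ph}{\Phi}
\newcommand{\phx}{\Phi^{!}}
\newcommand{\phs}{\Phi^{*}}
\newcommand{\ts}{\otimes}
\newcommand{\p}{\mathbb{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\hh}{h}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Fano threefolds of genus $7$ and Brill--Noether loci]
{Rank $2$ sheaves on Fano threefolds of genus $7$\\
and Brill--Noether loci: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Prime Fano threefold, moduli of sheaves, Brill--Noether locus,
semiorthogonal decomposition}
\subjclass[2020]{Primary 14J60. Secondary 14H60, 14F08, 14D20}

\begin{abstract}
Let $X$ be a smooth prime Fano threefold of genus $7$, with dual curve
$\Gamma$. Brambilla and Faenzi showed that, for $d\ge 6$, a component of
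the moduli scheme $\Mo_X(2,1,d)$ is birational to a generically smooth
component, of dimension $2d-9$, of the Brill--Noether locus
$W^{2d-11}_{d-5,5d-24}$ of $\Gamma$, and that
$\Mo_X(2,1,6)\cong W^1_{1,6}$.

We deduce this from a criterion for open immersions and from one explicit
sheaf, with no induction on $d$. The assumption that $X$ is ordinary,
originally needed for $d\ge7$, disappears. We also find that
$\Mo_X(2,1,6)$ is normal and irreducible for every $X$.
\end{abstract}

\maketitle

\section{Introduction}

A smooth complex Fano threefold $X$ of Picard number one has
$-K_X=i_XH_X$, where $H_X$ generates $\Pic(X)$ and the index $i_X$ lies
between $1$ and $4$. We write $\Mo_X(2,c_1,c_2)$ for the moduli scheme of
semistable sheaves of rank $2$ on $X$ with Chern classes $c_1$, $c_2$ and
$c_3=0$.

For index $4$ and $3$, that is, on $\p^3$ and on the quadric, these
schemes have a long history, see \cite{barth,OS}. For index $2$ we refer
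to \cite{druel} for the cubic threefold, and to \cite{faenzi,kuz-inst}
for instanton bundles in general.

Threefolds of index $1$ are called \emph{prime}, and their genus is
$H_X^3/2+1$. In genus $7$, Mukai's description of $X$ as a linear section
of the spinor tenfold produces a dual curve $\Gamma$, again of genus $7$.
For general $X$, Iliev and Markushevich identified $\Mo_X(2,1,5)$ with
$\Gamma$ in \cite{IM1}, and showed in \cite{IM2} that the space of bundles
in $\Mo_X(2,1,6)$ is birational to $W^1_{1,6}$. Here $W^{k-1}_{r,c}$ is the
scheme of stable bundles on $\Gamma$ with rank $r$, degree $c$ and
$\hh^0\ge k$. Kuznetsov \cite{kuz} constructed a fully faithful functor
$\ph:\D(\Gamma)\to\D(X)$.

Brambilla and Faenzi \cite[Theorems 5.9 and 5.11]{BF} then proved two
statements about its right adjoint $\phx$. First, $\phx$ maps a component
$\Mo(d)$ of $\Mo_X(2,1,d)$ birationally to a generically smooth component,
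of dimension $2d-9$, of $W^{2d-11}_{d-5,5d-24}$. For $d\ge7$ they assume
that $X$ is \emph{ordinary}, i.e.\ contains an unobstructed line. Second,
$\phx$ identifies the whole of $\Mo_X(2,1,6)$ with $W^1_{1,6}$. This
moduli space is fine, and it is a connected threefold, which has finitely
many singular points if $X$ is not exotic and is smooth if $X$ is general.
More recently, Comaschi and Faenzi \cite{CF} constructed unobstructed
instanton bundles, also of higher rank, without assuming $X$ ordinary, and
attached simple bundles on $\Gamma$ to the general ones. We know of no
proof of the two statements above other than the one in \cite{BF}.

\medskip

Our aim is to give a simpler proof of both, valid for every smooth $X$
(Theorems \ref{thm:d} and \ref{thm:6}). In \cite{BF}, the component
$\Mo(d)$ is built by induction on $d$, with a deformation to a vector
bundle at each step. An inverse to $\phx$ is then constructed, and its
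values are shown to be stable sheaves. For $d=6$ this also requires the
classification of the sheaves which are not locally free. We replace these
steps by three observations.

The first is that $\phx$ is an open immersion for formal reasons. Every
bundle $\cF$ on $\Gamma$ gives a \emph{complex} $\Theta(\cF)$ on $X$, and
for a complex to be a stable sheaf is an open condition. We never need to
decide for which $\cF$ this condition holds.

The second is that birationality now needs only one good point. We take
the kernel of a surjection from a bundle with $c_2=5$ onto the structure
sheaf of $d-5$ disjoint lines. Its image under $\phx$ is an elementary
transformation, at one point, of a sum of $d-5$ line bundles of degree
$5$. Stability and injectivity of the Petri map are read off from this
description. Moving the point removes the obstructions carried by the
lines, and this is why $X$ need not be ordinary.

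The third is that, for $d=6$, the open immersion has projective source and
connected target, so it is an isomorphism.

Several ingredients are borrowed. The triangle defining $\Theta$, the
comparison of $\Ext$ groups with the Petri map, and the use of elementary
transformations along lines all come from \cite{BF}. Up to a shift,
$\Theta(\cF)$ is the augmentation of $\cF$ in the sense of Alexeev and
Kuznetsov \cite[Definition 3.10]{AK}; see also \cite{FN}. The vanishing
statements of Section \ref{sec:van} are essentially in \cite{BF}, where
the use of K3 sections is credited to Iliev and Manivel \cite{IMan}; we
shorten their proofs by means of a single inequality for sheaves of rank
$3$. Elementary transformations of sums of distinct line bundles were used
by Mercat \cite{mercat} to construct stable bundles with many sections.
No result of \cite{BF} or \cite{CF} is assumed below.

Section \ref{sec:pre} lists the results that we quote. Section
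\ref{sec:theta} proves the criterion for open immersions, and Section
\ref{sec:lines} applies it to lines. The two theorems are proved in
Section \ref{sec:main}.

\section{Preliminaries}\label{sec:pre}

Schemes are of finite type over $\mathbb C$, and points are closed. From
now on $X$ is a smooth prime Fano threefold of genus $7$. Thus
$\omega_X=\OO_X(-1)$ generates $\Pic(X)$, and $H_X^3=12$.

\subsection{Notation and standard results}

Chern classes on $X$ are written as integers, using the classes of a
hyperplane section, a line and a point. The slope of a torsion-free sheaf
is $c_1/\rk$. When $c_1$ and the rank are coprime, semistability and slope
stability agree, and we just say \emph{stable}. This is the case for all
sheaves of the projective scheme $\Mo_X(2,1,d)$. Our reference for moduli
of sheaves is \cite{HL}.

\subsubsection{Stable sheaves and K3 sections}\label{sec:K3}

A very general hyperplane section $S$ of $X$ is a K3 surface whose Picard
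group is generated by $\OO_S(1)$, see \cite{moishezon}. We write $F_S$ for
the restriction of a sheaf $F$, and we use three classical theorems.
\begin{itemize}
\item (Bogomolov, \cite[Theorem 7.3.1]{HL}.) A slope-semistable
torsion-free sheaf on $X$ with $c_1=0$ has $c_2\ge0$.
\item (Maruyama, \cite{maruyama}.) A slope-semistable torsion-free sheaf
of rank $2$ on $X$ remains so on a general hyperplane section.
\item (Mukai, \cite[Proposition 3.14]{mukai-K3}.) On a projective K3
surface of Picard number one, a simple vector bundle $G$ with
$\Ext^1(G,G)=0$ is Gieseker-stable.
\end{itemize}
For $F\in\Mo_X(2,1,d)$, Riemann--Roch gives $\chi(F_S)=10-d$. If $G$ is a
stable sheaf on $S$ of rank $3$ with $c_1=1$, it gives
$\chi(G,G)=6\chi(G)-30$. Since $G$ is simple, Serre duality gives
$\chi(G,G)\le2$. Therefore:
\begin{equation}\label{eq:K3}
\chi(G)\le5\qquad\text{for every stable sheaf $G$ on $S$ with
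$\rk(G)=3$ and $c_1(G)=1$.}
\end{equation}

\subsubsection{Families of complexes}\label{sec:fam}

Let $Y$ be a smooth projective variety, $B$ a scheme, and
$\pi:Y\times B\to B$ the projection. For a perfect complex $\bF$ on
$Y\times B$, let $\bF_b$ be the derived restriction to $Y\times\{b\}$.
A morphism of perfect complexes is an isomorphism if it is one over each
$b$. The points $b$ such that $\bF_b$ is a sheaf form an open set, over
which $\bF$ is a flat family of sheaves. These are standard consequences
of Nakayama's lemma and the local criterion of flatness, cf.\
\cite[Lemma 3.31]{huybrechts}.

\subsubsection{Brill--Noether loci}\label{sec:BN}

Let $\Gamma$ be a smooth projective curve of genus $7$, and let $r,c$ be
coprime. Stable bundles of rank $r$ and degree $c$ have a smooth fine
moduli space of dimension $6r^2+1$. For a family $\bV$ of such bundles
over $B$, the complex $\RR\pi_*\bV$ is locally a map $\delta:K^0\to K^1$
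of vector bundles. The scheme $W^{k-1}_{r,c}$ is defined by the minors of
$\delta$ of size $\rk(K^0)-k+1$, as in \cite[Chapter IV]{ACGH}.

Put $W^\circ=W^{k-1}_{r,c}\setminus W^k_{r,c}$. Over $W^\circ$ the
cokernel of $\delta$ is locally free. So the direct image of the universal
bundle is locally free of rank $k$ there, and commutes with base change.
Conversely, suppose that $\cA$ is a bundle of rank $k$ on $B$, and that a
map $\pi^*\cA\to\bV$ induces isomorphisms $\cA_b\cong\HH^0(\bV_b)$ for all
$b$. Then $\cA$ is a subbundle of $K^0$ killed by $\delta$. Hence the
classifying map of $\bV$ factors through the scheme $W^\circ$, and
$\cA\cong\pi_*\bV$.

For two bundles $\cF,\cF'$ on $\Gamma$ we have the cup product:
\[
\gamma_{\cF,\cF'}:\Ext^1_\Gamma(\cF,\cF')\to\Hom(\HH^0(\cF),\HH^1(\cF')).
\]
The transpose of $\gamma_{\cF,\cF}$ is the Petri map. Near a point
$\cF\in W^\circ$, the scheme $W^{k-1}_{r,c}$ is cut out by
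$\hh^0(\cF)\hh^1(\cF)$ equations whose differential is
$\gamma_{\cF,\cF}$. The kernel of this map is the tangent space, and its
cokernel is called the obstruction space. If the cokernel is zero, then
$W^{k-1}_{r,c}$ is smooth at $\cF$, of dimension:
\begin{equation}\label{eq:rho}
6r^2+1-\hh^0(\cF)\hh^1(\cF).
\end{equation}

The loci $W^1_{1,5}$ and $W^1_{1,6}$ have positive expected dimension, so
they are connected by the theorem of Fulton and Lazarsfeld. If $\Gamma$ is
general, then $W^1_{1,6}\setminus W^2_{1,6}$ is smooth by Gieseker's
theorem. See \cite[Chapter V, Theorems 1.4 and 1.6]{ACGH}.

\subsection{The threefold and its dual curve}

By \cite{mukai-fano}, $X\subset\p^8$ is a linear section of the spinor
tenfold, and so it is an intersection of quadrics. The orthogonal linear
section of the dual spinor tenfold is a smooth curve $\Gamma$ of genus $7$
with no pencil of degree at most $4$. When $X$ is general, so is $\Gamma$.
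See \cite{mukai-curves,IM1}.

The Hilbert scheme of lines in $X$ is non-empty and of pure dimension $1$,
see \cite[Chapter 4]{IP}. The normal bundle $N_L$ of a line $L$ has degree
$-1$, so $L$ is a smooth point of this scheme exactly when
$\HH^1(N_L)=0$. One calls $X$ \emph{ordinary} if some line has
$\HH^1(N_L)=0$, and \emph{exotic} if infinitely many lines have
$\HH^1(N_L)\neq0$.

Let $\UU$ be the tautological bundle on $X$, which has rank $5$ and
$c_1=-2$. There is a bundle $\EE$ of rank $2$ on $X\times\Gamma$ whose
restrictions $\EE_y$ to $X\times\{y\}$ are stable, with $c_1=1$ and
$c_2=5$. By \cite[Section 3]{kuz}, we have exact sequences:
\begin{gather}
0\to\UU\to\OO_X^{10}\to\UU^*\to0,\label{eq:U}\\
0\to\EE_y^*\to\OO_X^5\to\UU^*\to\EE_y\to0.\label{eq:E}
\end{gather}
Let $p,q$ be the projections of $X\times\Gamma$ to $X$ and $\Gamma$. The
integral functor with kernel $\EE$ and its right adjoint are:
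\[
\ph(-)=\RR p_*(q^*(-)\ts\EE),\qquad
\phx(-)=\RR q_*(p^*(-)\ts\EE^*)\ts\omega_\Gamma[1].
\]
We write $\phs$ for the left adjoint. Note that $\ph(\OO_y)=\EE_y$.

\begin{thm}[{Kuznetsov, \cite[Theorems 5.1, 5.4 and Lemma 6.6]{kuz}}]
The bundles $\OO_X$ and $\UU^*$ are exceptional, the functor $\ph$ is
fully faithful, $\phs(\UU^*)\cong\OO_\Gamma$, and there is a
semiorthogonal decomposition:
\[
\D(X)=\langle\OO_X,\UU^*,\ph(\D(\Gamma))\rangle.
\]
\end{thm}

(In \cite[Theorem 5.4]{kuz} the first two terms are $\UU,\OO_X$; one
passes to the form above by \eqref{eq:U}.) In particular
$\phx\ph\cong\mathrm{id}$ and $\phx(\UU^*)=0$, and we have isomorphisms,
natural in $\cF\in\D(\Gamma)$:
\begin{equation}\label{eq:adj}
\Ext^i_X(\UU^*,\ph(\cF))\cong\HH^i(\Gamma,\cF).
\end{equation}

\section{From bundles on the curve to complexes on the threefold}
\label{sec:theta}

Here we attach a complex on $X$ to each vector bundle on $\Gamma$. We
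first describe these complexes one at a time, and then in families.

\subsection{The complex attached to a bundle}

Let $\cF$ be a vector bundle on $\Gamma$. By \eqref{eq:adj} we have
$\HH^0(\cF)=\Hom_X(\UU^*,\ph(\cF))$. Define $\Theta(\cF)$ as the cone of
the evaluation map:
\begin{equation}\label{eq:theta}
\HH^0(\cF)\ts\UU^*\to\ph(\cF)\to\Theta(\cF).
\end{equation}
Applying $\phx$ and $\Hom_X(\UU^*,-)$ to this triangle, we obtain:
\begin{equation}\label{eq:basic}
\phx(\Theta(\cF))\cong\cF,\qquad
\Ext^i_X(\UU^*,\Theta(\cF))\cong
\begin{cases}\HH^1(\cF)&\text{if $i=1$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Let $\cK_\cF$ denote the kernel of the evaluation map
$\HH^0(\cF)\ts\OO_\Gamma\to\cF$.

\begin{lem}\label{lem:ext}
Let $F=\Theta(\cF)$ and $F'=\Theta(\cF')$. Then $\Ext^1_X(F,F')$ and
$\Ext^2_X(F,F')$ are naturally the kernel and the cokernel of
$\gamma_{\cF,\cF'}$. Moreover:
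\begin{equation}\label{eq:obs}
\Ext^2_X(F,F')^*\cong\Hom_\Gamma(\cF',\cK_\cF\ts\omega_\Gamma).
\end{equation}
\end{lem}

\begin{proof}
Apply $\Hom_X(-,F')$ to \eqref{eq:theta}. By adjunction and
\eqref{eq:basic} we have
$\Ext^i_X(\ph(\cF),F')=\Ext^i_\Gamma(\cF,\cF')$, and we get an exact
sequence:
\[
0\to\Ext^1_X(F,F')\to\Ext^1_\Gamma(\cF,\cF')\to
\Hom(\HH^0(\cF),\HH^1(\cF'))\to\Ext^2_X(F,F')\to0.
\]
The middle map is $\gamma_{\cF,\cF'}$ by naturality of \eqref{eq:adj}.
By Serre duality, its transpose is the map
$\HH^0(\cF)\ts\Hom_\Gamma(\cF',\omega_\Gamma)\to
\Hom_\Gamma(\cF',\cF\ts\omega_\Gamma)$ induced by evaluation. The kernel
of this map is the right hand side of \eqref{eq:obs}.
\end{proof}

\begin{dfn}\label{dfn:adapted}
An object $F$ of $\D(X)$ is \emph{adapted} if:
\begin{enumerate}[(a)]
\item $\Ext^i_X(F,\OO_X)=0$ for all $i$;
\item $\Ext^i_X(F,\UU^*)=0$ for $i\ne1$;
\item $\Ext^i_X(\UU^*,F)=0$ for $i\le0$;
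\item $\Ext^i_X(\EE_y,F)=0$ for $i\neq1$ and all $y\in\Gamma$.
\end{enumerate}
\end{dfn}

For any object $F$ we consider the additive invariant:
\[
\nu(F)=-\bigl(\chi(\EE_y,F),\ \chi(F,\UU^*),\ \chi(\UU^*,F)\bigr).
\]
As $\EE_y=\ph(\OO_y)$, Kuznetsov's theorem gives $\nu(\EE_y)=(0,0,-1)$.

\begin{lem}\label{lem:adapted}
If $F$ is adapted, then $\cF=\phx(F)$ is a vector bundle,
$F\cong\Theta(\cF)$, and $\nu(F)=(\rk(\cF),\hh^0(\cF),\hh^1(\cF))$.
\end{lem}

\begin{proof}
The derived fibre of $\cF$ at $y$ is $\RR\Hom_X(\EE_y,F)[1]$. By (d),
$\cF$ is therefore a vector bundle of rank $-\chi(\EE_y,F)$.

The cone $C$ of the counit $\ph(\cF)\to F$ lies in
$\langle\OO_X,\UU^*\rangle$. By semiorthogonality, $C$ and $F$ have the
same $\Ext$ groups into $\OO_X$ and into $\UU^*$. So (a) says that $C$ is
a sum of shifts of $\UU^*$, and (b) says that $C=A\ts\UU^*[1]$, where
$A=\Ext^1_X(F,\UU^*)^*$. We get a triangle:
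\[
A\ts\UU^*\to\ph(\cF)\to F.
\]
By (c), the induced map $A\to\Hom_X(\UU^*,\ph(\cF))=\HH^0(\cF)$ is
bijective. So this triangle is \eqref{eq:theta}, and
$\hh^0(\cF)=-\chi(F,\UU^*)$. The value of $\hh^1(\cF)$ follows from
\eqref{eq:basic}.
\end{proof}

\subsection{A criterion for open immersions}

The shift in the next statement will be $0$ for sheaves of rank $2$, and
$1$ for structure sheaves of lines.

\begin{prop}\label{prop:open}
Let $\Omega$ be an open subscheme of a moduli scheme of stable sheaves on
$X$. Fix integers $e,r,c,k$, with $r$ and $c$ coprime. Assume that for all
$F\in\Omega$ the object $F[-e]$ is adapted, and the bundle $\phx(F[-e])$
is stable of rank $r$ and degree $c$, with $\hh^0=k$. Then
$F\mapsto\phx(F[-e])$ is an open immersion $\Omega\to W^{k-1}_{r,c}$, and
$\Omega$ is a fine moduli space.
\end{prop}

\begin{proof}
For any scheme $B$, the kernels of $\ph$, $\phx$ and $\phs$ define
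functors between perfect complexes on $\Gamma\times B$ and on $X\times B$,
denoted by the same letters. By relative Serre duality they satisfy the
same adjunctions, compatibly with base change. We use Section
\ref{sec:fam} throughout.

Let $\bP$ be the universal bundle on $\Gamma\times W^\circ$. By
adjunction, the evaluation map $\pi^*\pi_*\bP\to\bP$ gives the first arrow
of a triangle on $X\times W^\circ$:
\[
\UU^*\boxtimes\pi_*\bP\to\ph(\bP)\to\bT.
\]
The fibre of $\bT$ at $\cF$ is $\Theta(\cF)$, and $\phx(\bT)\cong\bP$.
The bundles $\cF$ such that $\Theta(\cF)[e]$ is a sheaf belonging to
$\Omega$ form an open subscheme $W'$ of $W^\circ$, over which $\bT[e]$ is
a flat family. We claim that this family is universal.

Let $\bF[e]$ be any flat family of sheaves of $\Omega$, over a scheme $B$.
Then $\bV=\phx(\bF)$ is a family of stable bundles. Complete the counit to
a triangle:
\[
\bK\to\ph(\bV)\to\bF.
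\]
By the proof of Lemma \ref{lem:adapted}, its fibre at $b$ is the triangle
\eqref{eq:theta} for $\bV_b$. In particular
$\bK_b\cong(\UU^*)^{\oplus k}$. Since $\UU^*$ is exceptional,
$\cA=\RR\pi_*(\UU\ts\bK)$ is a vector bundle of rank $k$ on $B$, and the
natural map $\UU^*\boxtimes\cA\to\bK$ is an isomorphism, as it is one on
each fibre. The arrow $\bK\to\ph(\bV)$ is thus adjoint to a map
$\pi^*\cA\to\bV$, which induces isomorphisms $\cA_b\cong\HH^0(\bV_b)$.

By Section \ref{sec:BN}, $\bV$ is classified by a morphism
$f:B\to W^\circ$, and $\cA\cong\pi_*\bV$. Comparing the two triangles, we
find $\bF\cong f^*\bT$ up to a twist by a line bundle on $B$. In
particular $f$ factors through $W'$. No other morphism has this property,
because $\phx(\bT)\cong\bP$. This proves the claim.

So $W'$ represents the moduli functor which $\Omega$ corepresents. Hence
$\Omega\cong W'$, and by construction the isomorphism is
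$F\mapsto\phx(F[-e])$.
\end{proof}

\section{Lines on Fano threefolds of genus $7$}\label{sec:lines}

That the lines of $X$ are parametrized by $W^1_{1,5}$ is a result of Iliev
and Markushevich \cite[Proposition 2.1]{IM2}, expressed in terms of $\phx$
in \cite[Proposition 4.1]{BF}. We recover what we need of it from the
previous section.

Let $L\subset X$ be a line. By \eqref{eq:E} the bundle $\EE_y$ is globally
generated, so:
\begin{equation}\label{eq:split}
\EE_y|_L\cong\OO_L\oplus\OO_L(1)\qquad\text{for all $y\in\Gamma$.}
\end{equation}

\begin{prop}\label{prop:lines}
The object $\OO_L[-1]$ is adapted, with $\nu(\OO_L[-1])=(1,2,3)$. The map
$L\mapsto\cM_L=\phx(\OO_L[-1])$ is a bijection from the set of lines of
$X$ to $W^1_{1,5}$. We have $\cK_{\cM_L}\cong\cM_L^{-1}$ and, for any two
lines $L,L'$:
\begin{equation}\label{eq:twolines}
\Ext^2_X(\OO_L,\OO_{L'})^*\cong
\Hom_\Gamma(\cM_{L'},\omega_\Gamma\ts\cM_L^{-1}).
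\end{equation}
\end{prop}

\begin{proof}
By Serre duality, the four groups of Definition \ref{dfn:adapted} for
$F=\OO_L[-1]$ are:
\[
\HH^{2-i}(\OO_L(-1))^*,\qquad \HH^{2-i}(\UU(-1)|_L)^*,\qquad
\HH^{i-1}(\UU|_L),\qquad \HH^{i-1}(\EE_y^*|_L).
\]
Conditions (a) and (c) are clear, (b) holds since
$\UU|_L\subset\OO_L^{10}$, and (d) follows from \eqref{eq:split}. As
$\UU|_L$ has rank $5$ and degree $-2$, we get $\nu(\OO_L[-1])=(1,2,3)$.
By Lemma \ref{lem:adapted}, $\cM_L$ is a line bundle with $\hh^0=2$ and
$\hh^1=3$, hence of degree $5$.

The sheaves $\OO_L$ are exactly the semistable sheaves with Hilbert
polynomial $t+1$. They are stable, and their moduli scheme is projective
and non-empty. Proposition \ref{prop:open} embeds it as an open and closed
subscheme of the connected scheme $W^1_{1,5}$. This gives the bijection.

Since $\Gamma$ has no pencil of degree at most $4$, the pencil $|\cM_L|$
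has no base points. Thus $\cK_{\cM_L}\cong\cM_L^{-1}$, and
\eqref{eq:twolines} is a case of \eqref{eq:obs}.
\end{proof}

We attach to a line $L$ the set:
\[
Z_L=\{y\in\Gamma\mid \HH^0(\omega_\Gamma\ts\cM_L^{-2}(-y))\neq0\}.
\]

\begin{lem}\label{lem:ZL}
The set $Z_L$ has at most two points. It is empty if $\HH^1(N_L)=0$.
\end{lem}

\begin{proof}
The line bundle $\omega_\Gamma\ts\cM_L^{-2}$ has degree $2$, and $\Gamma$
is not hyperelliptic. So its linear system contains at most one divisor,
which proves the first claim. By \eqref{eq:twolines}, its space of
sections is dual to $\Ext^2_X(\OO_L,\OO_L)$. This group is $\HH^1(N_L)$,
because $\mathscr{E}xt^j_X(\OO_L,\OO_L)\cong\wedge^jN_L$ and
$\wedge^2N_L\cong\OO_L(-1)$.
\end{proof}

\begin{lem}\label{lem:disjoint}
Let $\sH$ be an irreducible component of the Hilbert scheme of lines. For
any $n$, a general point of $\sH^n$ consists of pairwise disjoint lines.
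\end{lem}

\begin{proof}
Disjointness is an open condition, so it suffices to find one disjoint
pair. If the lines of $\sH$ meet pairwise, then they all lie in a plane or
all pass through a point $x$. In both cases they lie in some $\p^3$ (in
the second case, the tangent space to $X$ at $x$). Since $X$ is cut out by
quadrics, they sweep out a surface of degree at most $2$. But the degree
of a surface in $X$ is a multiple of $12$.
\end{proof}

\section{Rank $2$ sheaves on Fano threefolds of genus $7$}\label{sec:main}

In this section $d\ge6$ and $n=d-5$. The Chern classes of $\OO_L$ are
$(0,-1,1)$, so the sheaves $F$ of $\Mo_X(2,1,d)$ are the stable sheaves
with:
\begin{equation}\label{eq:class}
\mathrm{ch}(F)=\mathrm{ch}(\EE_y)-n\,\mathrm{ch}(\OO_L).
\end{equation}
By additivity, they satisfy $\chi(F,\OO_X)=0$ and $\nu(F)=(n,2n,3n-1)$.
So if $F$ is adapted, Lemma \ref{lem:adapted} and Riemann--Roch on
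$\Gamma$ give, for $\cF=\phx(F)$:
\begin{equation}\label{eq:num}
\rk(\cF)=n,\qquad \hh^0(\cF)=2n,\qquad \hh^1(\cF)=3n-1,\qquad
\deg(\cF)=5n+1=5d-24.
\end{equation}

\subsection{Vanishing results}\label{sec:van}

Let $F\in\Mo_X(2,1,d)$. The group
$\Ext^i_X(F,\OO_X)\cong\HH^{3-i}(F(-1))^*$ vanishes for $i=0,3$ by
stability. Since $\chi(F,\OO_X)=0$, we obtain:
\begin{equation}\label{eq:inst}
\HH^1(F(-1))=0\iff\Ext^1_X(F,\OO_X)=0\iff
\Ext^i_X(F,\OO_X)=0\ \text{ for all $i$.}
\end{equation}
In the next two proofs $S$ is a very general hyperplane section, so that
$F_S$ is stable by Maruyama's theorem.

\begin{lem}\label{lem:van}
A sheaf $F\in\Mo_X(2,1,d)$ with $\HH^1(F(-1))=0$ is adapted.
\end{lem}

\begin{proof}
Since $\UU$ is exceptional, Serre duality gives
$\HH^i(\UU^*\ts\UU(-1))=0$ for $i\le2$. The restriction sequence then
shows that $\UU_S$ is simple and $\Ext^1_S(\UU_S,\UU_S)=0$. By Mukai's
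theorem $\UU_S$ is stable, of slope $-2/5$, and hence so is $\UU$. We now
check the four conditions.

(a) This is \eqref{eq:inst}.

(b) We have $\Hom_X(F,\UU^*)=0$ because $1/2>2/5$. By (a) and
\eqref{eq:U}, $\Ext^i_X(F,\UU^*)\cong\Ext^{i+1}_X(F,\UU)$. This is zero
for $i\geq3$. For $i=2$ it is dual to $\Hom_X(\UU,F(-1))$, which is zero
because $-2/5>-1/2$.

(c) A non-zero map $\UU^*\to F$ would restrict to a non-zero map
$\UU_S^*\to F_S$, with image $I$ and kernel $G$. The slope of $I$ lies
between $2/5$ and $1/2$, so $\rk(I)=2$ and $c_1(I)=1$. Thus $F_S/I$ has
finite length, and $\chi(I)\le\chi(F_S)=10-d$. The sheaf $G$ has rank $3$
and $c_1=1$. It is stable, since subsheaves of $\UU_S^*$ of rank at most
$2$ have $c_1\le0$. By Serre duality $\chi(\UU_S)=\chi(\UU_S^*)$, so
\eqref{eq:U} gives $\chi(\UU_S^*)=10$. Hence $\chi(G)\ge d\ge6$, which
contradicts \eqref{eq:K3}.

(d) We use \eqref{eq:E} and Serre duality, noting that
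$\EE_y(-1)\cong\EE_y^*$. Conditions (a), (b) and (c) give:
\begin{align*}
&\Hom_X(\EE_y,F)\subset\Hom_X(\UU^*,F)=0,\\
&\Ext^2_X(\EE_y,F)^*\cong\Ext^1_X(F,\EE_y^*)\cong
 \Hom_X(F,\OO_X^5/\EE_y^*)\subset\Hom_X(F,\UU^*)=0,\\
&\Ext^3_X(\EE_y,F)^*\cong\Hom_X(F,\EE_y^*)\subset\Hom_X(F,\OO_X^5)=0.
\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem:six}
Every sheaf $F\in\Mo_X(2,1,6)$ satisfies $\HH^1(F(-1))=0$.
\end{lem}

\begin{proof}
In view of \eqref{eq:inst}, it suffices to show that the outer terms
vanish in the exact sequence:
\[
\Ext^1_X(F,\OO_X(-1))\to\Ext^1_X(F,\OO_X)\to\Ext^1_S(F_S,\OO_S).
\]
Suppose not. Then, for $(Y,t)=(X,1)$ or $(Y,t)=(S,0)$, there is a
non-split extension:
\[
0\to\OO_Y(-t)\to G\to F_Y\to0.
\]

We claim that each subsheaf $K\subset G$ of rank at most $2$ has
$c_1(K)\le0$. Otherwise, the image $I$ of $K$ in $F_Y$ has $c_1(I)\ge1$.
By stability of $F_Y$ we get $\rk(I)=2$ and $c_1(I)=1$. So $K\cong I$, and
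the extension splits over $I$. But $F_Y/I$ is supported in codimension at
least $2$, so $\Ext^1_Y(F_Y/I,\OO_Y(-t))=0$. Hence the extension itself
splits, and this contradiction proves the claim.

If $Y=X$, then $G$ is slope-semistable with $c_1=0$ and $c_2=6-12<0$,
against Bogomolov's inequality. If $Y=S$, then $G$ is stable of rank $3$,
with $c_1=1$ and $\chi(G)=2+4=6$, against \eqref{eq:K3}.
\end{proof}

Let $\Omega(d)\subset\Mo_X(2,1,d)$ be the set of sheaves $F$ such that
$\HH^1(F(-1))=0$ and the vector bundle $\phx(F)$ is stable. It is open, by
semicontinuity and openness of stability.

\subsection{An explicit smooth point of $\Mo_X(2,1,d)$}

Take a point $y\in\Gamma$ and pairwise disjoint lines $L_1,\ldots,L_n$. By
\eqref{eq:split}, the space $\Hom_X(\EE_y,\OO_{L_i})$ is spanned by a
surjection $\sigma_i$. We define $F$ by the exact sequence:
\begin{equation}\label{eq:F}
0\to F\to\EE_y\xrightarrow{(\sigma_i)}\bigoplus_{i=1}^n\OO_{L_i}\to0.
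\end{equation}

\begin{prop}\label{prop:point}
The sheaf $F$ lies in $\Omega(d)$. If $y$ lies in none of the finite sets
$Z_{L_i}$, then $\Ext^2_X(F,F)=0$.
\end{prop}

\begin{proof}
The sheaf $F$ is stable because $\EE_y$ is, and it satisfies
\eqref{eq:class}. Both $\EE_y$ and $\OO_{L_i}$ satisfy condition (a),
hence so does $F$. By \eqref{eq:inst} and Lemma \ref{lem:van}, $F$ is
adapted. Put $\cF=\phx(F)$ and $\cM_i=\cM_{L_i}$. Applying $\phx$ to
\eqref{eq:F}, we get:
\begin{equation}\label{eq:cF}
0\to\bigoplus_{i=1}^n\cM_i\to\cF\to\OO_y\to0.
\end{equation}
Under the adjunction
$\Ext^1_\Gamma(\OO_y,\cM_i)\cong\Hom_X(\EE_y,\OO_{L_i})$, the $i$-th
component of the class of this extension corresponds to $\sigma_i\ne0$.
Therefore, for each $i$:
\begin{equation}\label{eq:quot}
\cF\Big/\bigoplus_{j\neq i}\cM_j\cong\cM_i(y).
\end{equation}

\emph{Step 1. The bundle $\cF$ is stable.}
Its slope is $5+1/n$. A destabilizing subsheaf $\cG$, of rank $r<n$, would
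thus have degree at least $5r+1$. Then $\cG'=\cG\cap\bigoplus\cM_j$ has
degree at least $\deg(\cG)-1\ge5r$. Since $\bigoplus\cM_j$ is semistable
of slope $5$, we get $\deg(\cG')=5r$ and $\cG/\cG'\cong\OO_y$. By
Proposition \ref{prop:lines}, the $\cM_j$ are pairwise non-isomorphic
simple objects of the abelian category of semistable bundles of slope $5$.
So $\cG'$ is the sum of $r$ of them. If $\cM_i$ is not one of these, then
\eqref{eq:quot} embeds the torsion sheaf $\cG/\cG'$ in the line bundle
$\cM_i(y)$, which is absurd.

\emph{Step 2. The sheaf $F$ is unobstructed if $y\notin\bigcup Z_{L_i}$.}
By \eqref{eq:num} we have $\hh^0(\cF)=2n$, so
$\HH^0(\cF)=\bigoplus\HH^0(\cM_i)$. Hence
$\cK_\cF\cong\bigoplus\cM_i^{-1}$, and \eqref{eq:obs} reads:
\[
\Ext^2_X(F,F)^*\cong\bigoplus_{i=1}^n
\Hom_\Gamma(\cF,\omega_\Gamma\ts\cM_i^{-1}).
\]
For $j\neq i$ the lines $L_i$ and $L_j$ are disjoint, so
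$\Hom_\Gamma(\cM_j,\omega_\Gamma\ts\cM_i^{-1})=0$ by \eqref{eq:twolines}.
By \eqref{eq:quot}, any map $\cF\to\omega_\Gamma\ts\cM_i^{-1}$ then
factors through $\cM_i(y)$. It is thus given by a section of
$\omega_\Gamma\ts\cM_i^{-2}(-y)$, which is zero since $y\notin Z_{L_i}$.
\end{proof}

\begin{dfn}\label{dfn:Md}
Fix any irreducible component $\sH$ of the Hilbert scheme of lines of $X$.
By Lemma \ref{lem:disjoint}, the sheaves \eqref{eq:F} with all $L_i$ in
$\sH$ are parametrized by a dense open subset of the irreducible variety
$\Gamma\times\sH_{\mathrm{red}}^n$. By Proposition \ref{prop:point}, the
general one is a smooth point of $\Mo_X(2,1,d)$. We let $\Mo(d)$ be the
unique irreducible component containing all of them.

For $n=0$ the same definition gives a component $\Mo(5)$. It is smooth of
dimension $1$ at each $\EE_y$, as $\ph$ is fully faithful.
\end{dfn}

\begin{rmk}
In \cite[Definition 3.10]{BF}, $\sH$ is assumed to be generically smooth,
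and $\Mo(d)$ is defined recursively as the component containing the
kernels of the surjections $G\to\OO_L$, for general $G\in\Mo(d-1)$ and
$L\in\sH$. Our components obey this recursion, so the two definitions
agree. Indeed, the pairs $(G,L)$ with $G$ locally free along $L$ and
$G|_L\cong\OO_L\oplus\OO_L(1)$ form an open subset of
$\Mo(d-1)\times\sH$. The corresponding kernels form an irreducible family,
which includes the sheaves of Definition \ref{dfn:Md}, and so lies in
$\Mo(d)$.
\end{rmk}

\subsection{The moduli spaces $\Mo_X(2,1,d)$ for $d\ge6$}

We can now prove the first main result.

\begin{thm}\label{thm:d}
Let $X$ be any smooth prime Fano threefold of genus $7$, and let $d\ge6$.
Then:
\begin{enumerate}[i)]
\item the map $\varphi:F\mapsto\phx(F)$ is an open immersion
$\Omega(d)\to W^{2d-11}_{d-5,5d-24}$, and $\Omega(d)$ is a fine moduli
space;
\item for each $F\in\Omega(d)$, the tangent and obstruction spaces of
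$W^{2d-11}_{d-5,5d-24}$ at $\varphi(F)$ are naturally isomorphic to
$\Ext^1_X(F,F)$ and $\Ext^2_X(F,F)$;
\item $\varphi$ gives a birational map from $\Mo(d)$ to an irreducible
component $\Wo(d)$ of $W^{2d-11}_{d-5,5d-24}$, and both components are
generically smooth of dimension $2d-9$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:van} and \eqref{eq:num}, Proposition \ref{prop:open}
applies to $\Omega(d)$, with $e=0$ and $(r,c,k)=(n,5n+1,2n)$. This gives
i). Part ii) follows from Lemmas \ref{lem:adapted} and \ref{lem:ext}.

By Proposition \ref{prop:point}, there is a sheaf
$F\in\Mo(d)\cap\Omega(d)$ with $\Ext^2_X(F,F)=0$. By ii),
\eqref{eq:rho} and \eqref{eq:num}, the Brill--Noether locus is smooth at
$\varphi(F)$, of dimension:
\[
6n^2+1-2n(3n-1)=2n+1=2d-9.
\]
Let $\Wo(d)$ be its component through $\varphi(F)$. By i), $\varphi$
identifies a neighbourhood of $F$ with a neighbourhood of $\varphi(F)$,
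and iii) follows.
\end{proof}

The proof above does not require any sheaf of $\Mo(d)$ to be locally free.
For completeness we show that the general one is, by adapting the
dimension count of \cite[Theorem 3.9]{BF}. This will not be used
elsewhere.

\begin{prop}
A general sheaf of $\Mo(d)$ is locally free.
\end{prop}

\begin{proof}
For $1\le k\le n$, consider the kernels of the surjections
$G\to\bigoplus_{j=1}^k\OO_{L'_j}$, where $G\in\Mo(d-k)$, the $L_j'$ are
disjoint lines, and each $\Hom_X(G,\OO_{L'_j})$ has dimension $1$. Such a
kernel is determined by $G$ and the lines. So these kernels form a
constructible set $R_k$ of dimension at most $2(d-k)-9+k<2d-9$.

Take $F$ as in \eqref{eq:F}, with $L_i\in\sH$ and
$y\notin\bigcup Z_{L_i}$. Choose a flat family $\bF$ of sheaves of
$\Mo(d)$ over a smooth connected pointed curve $(B,0)$, with $\bF_0=F$,
whose general member lies in no $R_k$. Put $\bG=\bF^{**}$ and
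$\bQ=\bG/\bF$. As $\bG$ is reflexive, it is flat over $B$, its fibres are
torsion-free, and its general fibre is reflexive. The map $\bF_b\to\bG_b$
is an isomorphism wherever $\bF_b$ is locally free. Hence
$\bF_b\subset\bG_b\subset(\bF_b)^{**}$ for all $b$, and $\bQ$ is flat over
$B$.

In particular $\bQ_0\subset\EE_y/F$, so
$\bQ_0=\bigoplus_{i\in J}\OO_{L_i}(-a_i)$ for some set of indices $J$ and
some $a_i\ge0$. A reflexive sheaf of rank $2$ on a smooth projective
threefold has $c_3\ge0$, with equality only if it is locally free
(\cite[Proposition 2.6]{hartshorne}, whose proof works on any such
threefold). For general $b$, flatness and Riemann--Roch give:
\[
-\sum_{i\in J}a_i=\chi(\bQ_b(-1))=\chi(\bG_b(-1))=c_3(\bG_b)/2\ge0.
\]
So all the $a_i$ vanish, and $\bG_b$ is locally free.

Suppose that $k=|J|>0$. The sheaf $\bG_0$ is given by \eqref{eq:F} for the
lines $L_i$ with $i\notin J$. It is an unobstructed point of $\Mo(d-k)$,
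so $\bG_b\in\Mo(d-k)$. Over a small disc around $0$, the sheaf $\bQ$
splits into $k$ summands with disjoint supports, each a flat deformation
of some $\OO_{L_i}$. So $\bQ_b=\bigoplus\OO_{L'_j}$ for $k$ disjoint
lines, and each $\Hom_X(\bG_b,\OO_{L'_j})$ has dimension $1$ by
semicontinuity. Then $\bF_b\in R_k$ for all $b$ near $0$, a contradiction.
Hence $J$ is empty, and $\bF_b=\bG_b$ is locally free for general $b$.
\end{proof}

\subsection{The moduli space $\Mo_X(2,1,6)$}

For $d=6$ the open immersion is defined everywhere, and this gives the
second main result.

\begin{thm}\label{thm:6}
Let $X$ be any smooth prime Fano threefold of genus $7$.
\begin{enumerate}[A)]
\item The map $\varphi$ is an isomorphism of schemes
$\Mo_X(2,1,6)\to W^1_{1,6}$, and the moduli space $\Mo_X(2,1,6)$ is fine.
\item The scheme $\Mo_X(2,1,6)$ is a normal irreducible threefold. Its
singular locus is finite if $X$ is not exotic, and empty if $X$ is
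general.
\end{enumerate}
\end{thm}

\begin{proof}
Line bundles are stable, so Lemma \ref{lem:six} gives
$\Omega(6)=\Mo_X(2,1,6)$. This scheme is projective, and it is non-empty
by Proposition \ref{prop:point}. The image of the open immersion $\varphi$
is therefore open, closed and non-empty. Since $W^1_{1,6}$ is connected,
$\varphi$ is an isomorphism. Together with Theorem \ref{thm:d}, this
proves A).

In particular, each $\cL\in W^1_{1,6}$ has $\hh^0(\cL)=\hh^1(\cL)=2$ by
\eqref{eq:num}. So $W^1_{1,6}$ is locally cut out by $4$ equations in a
smooth variety of dimension $7$. Let $D$ be the base divisor of $\cL$.
Then $\deg(D)\le1$, since $\Gamma$ has no pencil of degree at most $4$,
and $\cK_\cL\cong\cL^{-1}(D)$. By Lemma \ref{lem:ext}, the obstruction
space at $\cL$ is dual to $\HH^0(\omega_\Gamma\ts\cL^{-2}(D))$. Assume
that it is non-zero.
\begin{itemize}
\item If $D=0$, then $\cL^2\cong\omega_\Gamma$. There are finitely many
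such $\cL$.
\item If $D=y$, then $\cL\cong\cM_L(y)$ for some line $L$ by Proposition
\ref{prop:lines}, and $y\in Z_L$.
\end{itemize}
By Lemma \ref{lem:ZL}, the obstructed points thus form a set of dimension
at most $1$, which is finite if $X$ is not exotic. Away from this set,
$W^1_{1,6}$ is smooth of dimension $3$.

All components of $W^1_{1,6}$ have dimension at least $3$. It follows that
$W^1_{1,6}$ is a local complete intersection of pure dimension $3$, smooth
in codimension $1$. By Serre's criterion it is normal, and being connected
it is irreducible. Finally, if $X$ is general, then $\Gamma$ is general,
and $W^1_{1,6}$ is smooth by Gieseker's theorem.
\end{proof}

\end{document}
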